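\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\diam}{\operatorname{diam}}

\title[A single length scale for self-avoiding walk]{A single length scale for the square-lattice self-avoiding walk via path decompositions at extremal columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the self-avoiding walk on $\Z^2$, two lengths diverge at the critical point: the mean end-to-end distance, and the inverse of the exponential decay rate of the two-point function. A basic hypothesis of the scaling theory of polymers is that they have the same critical exponent. We prove, without any unproved assumption, that they agree up to a power of a logarithm. In particular, if the displacement exponent $\nu$ exists, then the correlation length exponents $\bar\nu$ and $\nu_p$ exist and are equal to $\nu$. Under this sole assumption we also obtain Pincus' law for a weakly pulled walk and Fisher's relation $\delta=1/(1-\nu)$ for the tail of the end-to-end distance.
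\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scaling arguments for polymer chains, such as those of Fisher \cite{Fis66} and Pincus \cite{Pin76}, take for granted that a long chain has only one characteristic length. The distance that the chain typically covers should also be the unit in which the cost of stretching it is measured. For planar percolation, statements of this kind go back to Kesten \cite{Kes87}. For the self-avoiding walk the statement is the conjectured identity $\nu=\nu_p=\bar\nu$, see \cite[Sections 1.3 and 2.1]{MS93}.
\medskip

Let $c_n$ be the number of $n$-step self-avoiding walks from the origin of $\Z^2$, and let $\mu=\lim c_n^{1/n}$, so that $c_n\ge\mu^n$. We write $\PP_n$ for the uniform law on these walks, $X$ for the endpoint, and
\[
R(n)=\big(\EE_n|X|^2\big)^{1/2}.
\]
We parametrize the subcritical fugacities by $z_T=\mu^{-1}\e^{-1/T}$ with $T\ge2$, so that $T$ is comparable to the inverse of the distance to the critical point. If $|\omega|$ denotes the number of steps of $\omega$, the \emph{two-point function} and the \emph{susceptibility} are
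\[
G_T(x)=\sum_{\omega:0\to x}z_T^{|\omega|},\qquad \chi_T=\sum_{x\in\Z^2}G_T(x).
\]
The \emph{correlation length} $\xi$, and the \emph{correlation length of order} $p>0$, are defined by
\[
\frac1{\xi(T)}=\liminf_{k\to\infty}\frac{-\log G_T((k,0))}{k},\qquad
\xi_p(T)=\Big(\frac1{\chi_T}\sum_x|x|^pG_T(x)\Big)^{1/p}.
\]
We write $f\lesssim g$ if there is a constant $C$ such that $f\le(\log 2T)^Cg$ for all $T\ge2$, and $f\approx g$ if $f\lesssim g\lesssim f$. The constant may depend on $p$ and on nothing else.

\begin{theo}\label{th:main}
For the self-avoiding walk on $\Z^2$ and every $p>0$,
\[
\xi(T)\;\approx\;\xi_p(T)\;\approx\;\max_{n\le T}R(n).
\]
\end{theo}

The critical exponents are defined, when they exist, by
\[
R(n)=n^{\nu+o(1)},\qquad \xi(T)=T^{\bar\nu+o(1)},\qquad \xi_p(T)=T^{\nu_p+o(1)}.
\]
Their existence on $\Z^2$ is a separate open problem, which is not solved here. The theorem holds regardless of it, and immediately gives the scaling relation.

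\begin{cor}\label{cor:exp}
If one of the exponents $\bar\nu$ and $\nu_p$, $p>0$, exists, then all of them exist and are equal. If $\nu$ exists, then they all exist and $\nu=\nu_p=\bar\nu$.
\end{cor}

The difficulty lies in bounding $\xi$ from above. Being a large deviation quantity, $\xi$ could in principle be governed by a family of stretched walks that is too rare to affect any moment. We show that stretched pieces can be isolated, and then inserted into a typical walk, at a polylogarithmic cost.

In the cases where the relation was known, it comes from computing the exponents. In dimensions $d\ge5$ this was done by Hara and Slade \cite{HS92} with the lace expansion, and sharp near-critical estimates are given in \cite{LS26}. For the honeycomb lattice, the preprint \cite{Ope26} determines the spatial moments, the correlation scale and the small-force exponent. On $\Z^2$, the Ornstein--Zernike theory \cite{CC86,Iof98} describes $G_T$ for each fixed $T$, with no uniformity as $T\to\infty$. The bounds on the displacement in \cite{Mad14,DH13,APPP26} do not compare it with $\xi$.
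\medskip

Two classical predictions follow from Theorem~\ref{th:main} and its proof. The first one concerns a walk pulled by a horizontal force $f\ge 0$. Its free energy is the convex function
\[
\lambda(f)=\limsup_{n\to\infty}\frac1n\log\EE_n\big[\e^{fX_1}\big],
\]
where $X_1$ is the first coordinate of $X$, and $\lambda'(f)$ is the extension per step. It is known that $\lambda(f)>0$ for all $f>0$ \cite{IV08,Bea15}. The behaviour as $f\downarrow0$ was predicted by Pincus \cite{Pin76}.

\begin{cor}\label{cor:pincus}
If $\nu$ exists, then as $f\downarrow0$ we have $\lambda(f)=f^{1/\nu+o(1)}$, and both one-sided derivatives of $\lambda$ at $f$ are $f^{1/\nu-1+o(1)}$.
\end{cor}

The second prediction, due to Fisher \cite{Fis66}, is that $|X|/n^\nu$ has a tail of the form $\exp(-t^\delta)$ with $\delta=1/(1-\nu)$. We obtain it when $t$ is a power of $n$.

\begin{cor}\label{cor:fisher}
If $\nu$ exists and $\nu<\kappa<1$, then
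\[
\PP_n\big(|X|\ge n^\kappa\big)=\exp\big(-n^{(\kappa-\nu)/(1-\nu)+o(1)}\big).
\]
\end{cor}

The proofs cut a walk in an extremal column and read both parts away from the cut, as in the argument of Hammersley and Welsh \cite{HW62}. The key estimate, Proposition~\ref{prop:fold}, says that two bridges which start side by side and avoid each other weigh no more than a single bridge, up to logarithms.

Several ingredients come from earlier work. Lu \cite{Lu26} used the mutual avoidance of the two parts to prove $\log(c_n/\mu^n)=o(n^{1/3})$, improving on \cite{Hut18,DGHM20}. We take from that paper the way of opening a junction and the idea of gaining a factorial from the ordering of widths. Its revised version (Section 3.2) observes that when a bridge can be folded at two places, the part between them can be reflected. Lemma~\ref{lem:square} is a variant of this observation. We also need a quasi-polynomial bound on $\chi_T$, which we prove as an auxiliary step with no claim of priority. Finally, the creation of renewal points by unfolding zigzags is due to Duminil-Copin and Hammond \cite{DH13}.
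\medskip

Section~\ref{sec:prelim} fixes the notation and collects standard facts. Section~\ref{sec:main} contains the estimate on folds and the proof of Theorem~\ref{th:main}. Corollaries~\ref{cor:pincus} and~\ref{cor:fisher} are derived in Section~\ref{sec:appl}, and three lemmas are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basic notation}
A \emph{walk} is a self-avoiding nearest-neighbour sequence $\omega=(\omega_1,\dots,\omega_\ell)$ in $\Z^2$, taken up to translation. We also view it as a polygonal curve. We write $\ell(\omega)$ for its number of \emph{vertices}, and $w(\omega)$ for its \emph{width}, the number of columns it visits. Its \emph{critical weight} is $\mu^{-\ell(\omega)}$ and its \emph{$T$-weight} is $z_T^{\ell(\omega)}$. The weight of a tuple of walks is the product of their weights, and the weight of a set is the sum over its elements. Since $\mu\le3$, we have $z_T\ge1/5$. The letter $C$ denotes constants that may change from line to line.

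\subsubsection*{Bridges and cuts}
A \emph{half-plane walk} is a nonempty walk that starts in its leftmost column. It is a \emph{bridge} if it also ends in its rightmost column. The empty sequence counts as a bridge, with $\ell=w=0$. Adding one step to the right at the beginning turns these into the bridges of \cite{MS93}, with $\ell$ steps and span $w$.

We write $\beta\circ\beta'$ for the sequence obtained by joining the end of $\beta$ to the start of $\beta'$ by one step to the right; the empty bridge is neutral. A \emph{cut} of a walk is a horizontal step that is the only step of the walk between its two columns. A nonempty bridge without cuts is \emph{irreducible}. Every bridge is a $\circ$-product of irreducible bridges in a unique way, and we call these its \emph{factors}.

\subsubsection*{Some transformations of walks}
A \emph{mirror image} is always a reflection in a vertical line.
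\begin{itemize}
\item The \emph{reversal} $\check\omega$ is the mirror image of $\omega$ read backwards. It is a weight-preserving involution on bridges, and it reverses the order of the factors.
\item The \emph{pivot} $\omega^i$ is obtained by reflecting $\omega_i,\dots,\omega_\ell$ in the vertical line through $\omega_i$. It need not be self-avoiding. Pivots only change signs of horizontal steps, so they are commuting involutions on lattice paths.
\item A \emph{splitting} of a walk deletes some vertical steps, in such a way that the remaining pieces, called \emph{legs}, are alternately bridges and mirror images of bridges, starting with a bridge. We record every leg as a bridge, taking its mirror image when needed. The walk is determined by its legs and the directions of the deleted steps.
\end{itemize}

\subsubsection*{The renewal structure}
By Kesten's relation \cite{Kes63}, \cite[Section 4.2]{MS93}, the critical weights of the irreducible bridges sum to $1$. We write $P$ and $E$ for sampling independent irreducible bridges from this law. The critical weight of a bridge with $k$ factors is the probability that it is the product of the first $k$ samples. In particular, the bridges of any given width, or with any given number of vertices, have critical weight at most $1$.

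Let $V(r)$ be the critical weight of the bridges of width at most $r$. This is the renewal function of the widths, and its increments over unit intervals are at most $1$. For $r\ge1$ put $m_r(\pi)=\min(1,w(\pi)/r)$. Subadditivity, and Wald's identity at the first passage above $r$, give
\begin{equation}\label{eq:renewal}
V(2r)\le2V(r),\qquad E[m_r]\le 2/V(r).
\end{equation}
We shall often \emph{mark} a factor of a bridge, by means of the inequality
\begin{equation}\label{eq:mark}
\sum_{k}m_r(\pi_k)\ge1\qquad\text{whenever } w(\pi_1\circ\pi_2\circ\cdots)\ge r .
\end{equation}

Let $b_T(h)$ be the $T$-weight of the bridges of width $h$, so that $b_T(h)\le \e^{-h/T}$. Set
\[
V_T(r)=\sum_{h\le r}b_T(h),\qquad B_T=V_T(\infty),\qquad D_T=\frac1{B_T}\sum_hh\,b_T(h).
\]
Thus $D_T$ is the mean width of a bridge. Unique factorization gives
\begin{equation}\label{eq:BD}
B_T=\frac1{E[1-\e^{-\ell/T}]},\qquad D_T=B_T\,E\big[w\,\e^{-\ell/T}\big],\qquad \frac15\le D_T\le T .
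\end{equation}
For the last bounds, use the one-vertex bridge and the inequality $w\e^{-\ell/T}\le T(1-\e^{-\ell/T})$.

\subsubsection*{Properties of the correlation length}
The following facts are standard \cite[Section 4.1]{MS93}:
\begin{equation}\label{eq:mass}
\tfrac12\le\xi(T)\le T,\qquad \xi(T)/T\text{ is nonincreasing},\qquad b_T(h)\le\e^{-h/\xi(T)} .
\end{equation}
The first follows from $z_T^k\le G_T((k,0))\le\sum_{n\ge k}c_nz_T^n$. The second holds because $1/\xi$ is a nonnegative concave function of $1/T$, by H\"older's inequality. For the third, concatenate $2k$ bridges of width $h$. Their vertical displacements are symmetric with finite variance, so $G_T((2kh,0))\ge c(h,T)k^{-1/2}b_T(h)^{2k}$.

A walk of width $h$ contains a bridge of width $h$, or the mirror image of one. Hence
\begin{equation}\label{eq:tail}
\sum_{\omega:\,w(\omega)\ge h}z_T^{|\omega|}\le10\chi_T^2\sum_{h'\ge h}b_T(h')\le20\,T\chi_T^2\,\e^{-h/\xi(T)} .
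\end{equation}

\section{Main results}\label{sec:main}

\subsection*{The weight of a fold}

A pair $(\beta,\beta')$ of bridges is \emph{compatible} if $\beta$ started at $(0,0)$ and $\beta'$ started at $(0,1)$ are disjoint. A \emph{fold} is a triple $(\beta,\sigma,\beta')$, where $\sigma\in\{\uparrow,\downarrow\}$, such that $(\check\beta,\beta')$ is compatible if $\sigma={\uparrow}$, and $(\beta',\check\beta)$ is compatible if $\sigma={\downarrow}$. Either bridge may be empty.

Folds arise as follows. Let $\gamma,\gamma'$ be consecutive legs of a splitting, separated by the step $\sigma$. If $\beta$ is the product of the last few factors of $\gamma$, and $\beta'$ is the product of the first few factors of $\gamma'$, then $(\beta,\sigma,\beta')$ is a fold.

\begin{prop}\label{prop:fold}
There is $K=K(T)$, with $1\le K\le C(\log T)^7$, such that for every $r\in[1,\infty]$ the folds with $w(\beta),w(\beta')\le r$ have $T$-weight at most $K\,V_T(r)$.
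\end{prop}

The proof uses three lemmas about a more restrictive notion. A compatible pair $(\beta,\beta')$, placed as above, is \emph{closable} if one of the bridges is empty, or if their last vertices can be joined by a simple polygonal arc that meets $\beta\cup\beta'$ only at its ends and lies in the half-plane $\{x\ge\min(w(\beta),w(\beta'))-1\}$. Here $x$ denotes the abscissa. For bridges $\beta,\beta',\gamma,\gamma'$ we have:
\begin{enumerate}
\item[(C1)] If $\beta,\beta'$ are nonempty and $(\beta\circ\gamma,\beta'\circ\gamma')$ is closable, then so is $(\beta,\beta')$.
\item[(C2)] If $(\beta,\beta'\circ\gamma')$ is compatible and $w(\beta')\le w(\beta)\le w(\beta'\circ\gamma')$, then $(\beta,\beta')$ is closable.
\end{enumerate}
For (C1), extend the arc along $\gamma$ and $\gamma'$. For (C2), follow $\beta'\circ\gamma'$ from the end of $\beta'$ until it is in the last column of $\beta$. Then move half a unit to the right, vertically to the height of the end of $\beta$, and half a unit to the left.

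A closable pair of nonempty bridges, of widths $a$ and $c$, defines a \emph{hairpin}. Run along $\beta$ backwards, visit $(-1,0)$ and $(-1,1)$, run along $\beta'$, take the mirror image, and translate the first vertex to the origin. The hairpin determines the pair. Its largest abscissa is $a$, attained only along one upward step, the \emph{tip}. It ends at abscissa $a-c$. An arc in $\{x\le\max(0,a-c)\}$ completes it to a simple closed curve, which is counterclockwise because its rightmost edge goes up.

Fix real numbers $A\ge1$, $a_0,c_0\ge A$ and $0<\Delta\le A/8$. Let $\cH$ be a set of hairpins with $\ell$ vertices such that
\begin{equation}\label{eq:class}
a\in[a_0,a_0+\Delta),\qquad c\in[c_0,c_0+\Delta).
\end{equation}
For a bridge $Z$ started at the origin, let $s(Z)=w(Z)-1$ be its final abscissa. Let $\cZ$ be the set of bridges with $\ell$ vertices and $|s(Z)-a_0-c_0|\le A/2$. A \emph{square} is a triple $(Z,i,j)$, where $Z$ is a bridge and $i\le j$, such that
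\begin{itemize}
\item all vertices before $Z_i$ are strictly to the left of $Z_i$, and $Z^i\in\cH$;
\item all vertices after $Z_j$ are strictly to the right of $Z_j$, and $Z^j\in\cH$.
\end{itemize}
Note that $i\le j$ is the only condition that involves both times.

\begin{lemma}\label{lem:square}
If $(Z,i,j)$ is a square and $Z\in\cZ$, then $Z'=(Z^i)^j$ is a bridge, $(Z',i,j)$ is a square, and $|s(Z')-s(Z)|\le2\Delta$.
\end{lemma}
\begin{proof}
The proof is given in Section~\ref{sec:proofs}.
\end{proof}

\begin{lemma}\label{lem:closable}
For $n\ge2$ and $r\ge1$, the closable pairs with at most $n$ vertices in total and both widths at most $r$ have critical weight at most $C(\log n)^4V(r)$.
\end{lemma}

\begin{proof}
Let $\tau=\lceil\log_2(2n+4)\rceil$. Take $\cH$ and $\cZ$ as above, with $\ell\le n+2$ and $\Delta=A/(4\tau+4)$. We first prove that
\begin{equation}\label{eq:HZ}
|\cH|\le8\tau|\cZ| .
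\end{equation}
For a nonnegative function $f$ on squares, extended by zero to other triples, write $f^-(Z,i)=\sum_jf(Z,i,j)$ and $f^+(Z,j)=\sum_if(Z,i,j)$. We construct $f_0,\dots,f_\tau$ such that:
\begin{enumerate}
\item[(a)] $f_k$ is supported on squares with $|s(Z)-a_0-c_0|\le2(k+1)\Delta$, so that $Z\in\cZ$;
\item[(b)] $\sum_if_k^-(H^i,i)\le1$ and $\sum_jf_k^+(H^j,j)\le1$ for every $H\in\cH$;
\item[(c)] $f_k^-\le2^{-k}$ and $f_k^+\le2^{-k}$;
\item[(d)] the total mass of $f_k$ is at least $|\cH|-4k|\cZ|$.
\end{enumerate}
If the tip of $H\in\cH$ joins the times $i$ and $i+1$, then $(H^i,i,i+1)$ is a square. Both of its pivots equal $H$, and $s(H^i)=a+c$. We let $f_0$ be the indicator function of these squares.

Suppose that $f_k$ is given, with $k<\tau$. Fix $Z$, and let $m$ be the total mass of $f_k(Z,\cdot,\cdot)$. For $u\in[0,m)$ define the quantiles
\[
i(u)=\min\Big\{i:\sum_{i'\le i}f_k^-(Z,i')>u\Big\},\qquad j(u)=\min\Big\{j:\sum_{j'\le j}f_k^+(Z,j')>u\Big\}.
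\]
They are nondecreasing, and $i(u)\le j(u)$ because $f_k$ is supported on $\{i\le j\}$. With $I_q=[2q,2q+2)$, set
\[
g(Z,i,j)=\frac12\sum_{0\le q\le\lfloor m/2\rfloor-2}\mathrm{Leb}\{u\in I_q:i(u)=i\}\;\mathrm{Leb}\{u\in I_{q+1}:j(u)=j\}.
\]
Then $g(Z,\cdot,\cdot)$ is supported on $\{i\le j\}$, hence on squares, and its mass is at least $m-4$. Moreover
\begin{equation}\label{eq:g}
g^\pm\le f_k^\pm,\qquad g(Z,i,j)\le\tfrac12f_k^-(Z,i)f_k^+(Z,j).
\end{equation}
Define $f_{k+1}((Z^i)^j,i,j)=g(Z,i,j)$. Lemma~\ref{lem:square} gives (a), and (d) is clear. Replacing $Z$ by $(Z^i)^j$ exchanges the two hairpins of a square, so (b) follows from $g^\pm\le f_k^\pm$. To check (c), take $(Z',j)$ with $H=(Z')^j\in\cH$. By \eqref{eq:g} and by (b) and (c) for $f_k$,
\[
f_{k+1}^+(Z',j)=\sum_ig(H^i,i,j)\le2^{-k-1}\sum_if_k^-(H^i,i)\le2^{-k-1}.
\]
The bound on $f_{k+1}^-$ is symmetric, and the construction is complete.

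The total mass of $f_\tau$ equals $\sum_{H\in\cH}\sum_if_\tau^-(H^i,i)$, which is at most $\ell2^{-\tau}|\cH|\le|\cH|/2$. Comparing with (d) gives \eqref{eq:HZ}.

We now sum over classes, assuming as we may that $r\le n$. Pairs with an empty bridge contribute at most $2V(r)$. Sort the others according to $\ell$, to the power of two $A\le n$ with $A\le\min(a,c)<2A$, and to the numbers $a_0,c_0\in A+\Delta\Z$ in \eqref{eq:class}. The bridges in the corresponding sets $\cZ$ have width at most $4r$. For fixed $A$, a given bridge belongs to at most $C\tau^2$ of these sets. Indeed, $\min(a_0,c_0)$ has $4\tau+4$ possible values, and $a_0+c_0$ is within $A/2$ of $s(Z)$. Multiplying \eqref{eq:HZ} by $\mu^{2-\ell}$ and summing, we get the bound $C\tau^4V(4r)\le 4C\tau^4V(r)$.
\end{proof}

Let $(\pi_k)$ and $(\pi_k')$ be two independent sequences sampled under $P$. Put $\beta_k=\pi_1\circ\dots\circ\pi_k$ and $\beta'_k=\pi'_1\circ\dots\circ\pi'_k$. For fixed $n\ge2$, let $\mathcal E_k$ be the event that $(\beta_k,\beta_k')$ is closable and has at most $n$ vertices in total. These events decrease with $k$, by (C1).

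\begin{lemma}\label{lem:sum}
We have $S:=\sum_{k\ge0}P(\mathcal E_k)\le C(\log n)^6$.
\end{lemma}

\begin{proof}
Only $k\le n$ contribute, so $S$ is finite. Let $\Lambda=8(1+\log n)$. Given $k\ge1$, choose an integer $r\ge 1$ with $\Lambda k\le V(r)\le2\Lambda k$.

If $\mathcal E_k$ occurs and $\beta_k,\beta_k'$ have widths at most $r$, then the $k^2$ pairs $(\beta_{l},\beta'_{l'})$ with $1\le l,l'\le k$ are all counted in Lemma~\ref{lem:closable}. So this case has probability at most $C(\log n)^4V(r)/k^2$.

If one of the widths exceeds $r$, we use \eqref{eq:mark}. For $l\le k$, the event $\mathcal E_{l-1}$ contains $\mathcal E_k$ and is independent of $(\pi_l,\pi_l')$. So this case has probability at most $2E[m_r]S\le4S/(\Lambda k)$. Summing over $k$,
\[
S\le1+(1+\log n)\big(C\Lambda(\log n)^4+4S/\Lambda\big)\le C(\log n)^6+S/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
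By reversal, and by reflection in a horizontal line, it is enough to treat compatible pairs $(\beta,\beta')$ with $w(\beta)\le w(\beta')\le r$. Write $\beta'=\beta''\circ\gamma$, where $\beta''$ is the shortest initial product of factors with $w(\beta'')\ge w(\beta)$. Call $(\beta,\beta'')$ a \emph{core}. The sum over $\gamma$ gives at most $V_T(r)$. We shall show that the cores with at most $n$ vertices have critical weight at most $C(\log n)^7$. This suffices, since the $T$-weight of all cores is then at most $\sum_{j\ge1}C(\log jT)^7\e^{1-j}\le C(\log T)^7$.

Apart from the empty core, the weight in question is the expected number of pairs $k\ge1$, $l\ge0$ such that $(\beta_k,\beta'_{l+1})$ is compatible, has at most $n$ vertices, and satisfies
\begin{equation}\label{eq:core}
w(\beta'_l)<w(\beta_k)\le w(\beta'_{l+1}).
\end{equation}
By (C2) and (C1), the event $\mathcal E_{\min(k,l)}$ then occurs. For each $k$ there is only one $l$ satisfying \eqref{eq:core}, so the terms with $l\ge k$ contribute at most $S$.

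For the other terms, fix $l$ and condition on $\beta_l$ and $\beta'_{l+1}$. The expected number of $k>l$ satisfying \eqref{eq:core} is at most $V(w(\pi'_{l+1}))$, and $\pi'_{l+1}$ is independent of $\mathcal E_l$. These terms therefore contribute at most $S\cdot E[V(w);w\le n]$. By \eqref{eq:renewal},
\[
E[V(w);w\le n]\le\sum_{d\ge0:\,2^d\le n}V(2^{d+1})E[m_{2^d}]\le4(1+\log_2n).
\]
Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\subsection*{From bridges to walks}

We draw two consequences for unrestricted walks. The first one says that a bridge can be inserted into a typical walk at a polylogarithmic cost.

\begin{prop}\label{prop:insert}
We have $D_T\lesssim\xi_1(T)$.
\end{prop}

\begin{proof}
Let $F_T\ge1/5$ be the $T$-weight of the half-plane walks without cuts. Deleting its last cut, if any, writes a half-plane walk uniquely as $\beta\circ\alpha$, where $\beta$ is a bridge and $\alpha$ is a half-plane walk without cuts. So the half-plane walks have $T$-weight $B_TF_T$.

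Take any nonempty walk. If it has a vertical step in its rightmost column, delete the first such step and read both parts away from it. Their mirror images are half-plane walks, and their bridge parts $\beta,\beta'$ give a fold $(\check\beta,\sigma,\beta')$. By Proposition~\ref{prop:fold}, such walks have $T$-weight at most $KB_TF_T^2$. Any other walk visits its rightmost column only at endpoints, and these walks have $T$-weight at most $2B_TF_T$. Hence
\begin{equation}\label{eq:chi}
\chi_T\lesssim B_TF_T^2 .
\end{equation}

Conversely, let $\alpha,\alpha'$ be half-plane walks without cuts and let $\beta$ be a bridge. Then $\check\alpha\circ\beta\circ\alpha'$ is a walk whose endpoints are at distance at least $w(\beta)$. Its first and last cuts determine $(\alpha,\beta,\alpha')$. Therefore $\sum_x|x|G_T(x)\ge F_T^2B_TD_T$, and we divide by \eqref{eq:chi}.
\end{proof}

\begin{prop}\label{prop:chi}
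We have $\log\chi_T\lesssim1$.
\end{prop}

\begin{proof}
By \eqref{eq:chi} and $B_T\ge1$, it suffices to bound the weight $B_TF_T$ of the half-plane walks. If a half-plane walk is not a bridge, its last visit to its rightmost column is followed by a step to the left, and is therefore preceded by a vertical step. Delete that vertical step, and repeat with the mirror image of the remainder. This gives a splitting whose legs have widths $w_1\ge w_2>w_3>\cdots$.

For $r$ a power of two, the legs with widths in $[r,2r)$ are consecutive. They form an \emph{$r$-chain}: a sequence of bridges with widths in $[r,2r)$, separated by vertical steps, in which consecutive bridges form folds and $w_{k+2}<w_k$ for all $k$. If $Y_r$ is the $T$-weight of the nonempty $r$-chains, then
\[
B_TF_T\le\prod_r(1+2Y_r).
\]
For $r\ge4T^2$, a leg together with its vertical step has total weight at most $2\sum_{h\ge r}\e^{-h/T}\le4T\e^{-r/T}\le 1/2$. Thus $Y_r\le 8T\e^{-r/T}$, and these $r$ contribute a bounded factor.

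Now let $r<4T^2$. In an $r$-chain with $k$ legs, mark one factor in each leg using \eqref{eq:mark}. The marked chain is encoded by a bridge, then $k$ marked factors separated by $k-1$ folds, then a bridge. All widths are less than $2r$. Give each marked factor $\pi$ the weight $m_r(\pi)z_T^{\ell(\pi)}$. By \eqref{eq:renewal} and Proposition~\ref{prop:fold}, the total weight of all such sequences is at most
\[
(2V(r))^2\,(2/V(r))^k\,(2KV(r))^{k-1}\le2V(r)(4K)^k .
\]
Normalize these product weights to a probability measure. The widths of the legs with even indices less than $k$ depend on disjoint sets of folds and marked factors, so they are independent and identically distributed. They are strictly decreasing with probability at most $1/\lfloor(k-1)/2\rfloor!$. Summing over $k$ gives
\[
Y_r\le40K^2(r+1)\exp(16K^2).
\]
There are at most $C\log T$ such values of $r$, and the result follows.
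\end{proof}

\subsection*{Wide bridges}

It remains to show that the mean width of a bridge controls the exponential tail of its width.

\begin{prop}\label{prop:wide}
We have $\xi(T)\lesssim D_T$.
\end{prop}

Two lemmas are needed. The first one opens a bridge at a place where it moves backwards. The \emph{drawdown} of a bridge $\gamma$ is $\max_{k\le k'}(x(\gamma_k)-x(\gamma_{k'}))$.

\begin{lemma}\label{lem:descent}
Let $\gamma$ be a bridge occupying the columns $1,\dots,w$, with a step from column $g+1$ to column $g$. Among the times $k<k'$ with $x(\gamma_k)>g\ge x(\gamma_{k'})$, choose a pair maximizing $x(\gamma_k)-x(\gamma_{k'})$, and let $v=x(\gamma_k)$ and $u=x(\gamma_{k'})$. Then $\gamma$ has a splitting into three legs, occupying the columns $[1,v]$, $[u,v]$ and $[u,w]$.
\end{lemma}
\begin{proof}
The proof is given in Section~\ref{sec:proofs}.
\end{proof}

An \emph{$r$-zigzag} is a sequence $(\beta_1,\sigma,\beta_2,\sigma',\beta_3)$ such that $(\beta_1,\sigma,\beta_2)$ and $(\beta_2,\sigma',\beta_3)$ are folds and $w(\beta_1),w(\beta_3)<w(\beta_2)\le r$.

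\begin{lemma}\label{lem:zigzag}
The $r$-zigzags have $T$-weight at most $4K^2B_T(1+\log_2r)$.
\end{lemma}

\begin{proof}
Let $s\le r$ be a power of two, and suppose that $w(\beta_2)\in[s,2s)$. Mark a factor of $\beta_2$ with $m_s$. On each side of it there remains a fold with widths less than $2s$. The total weight is at most $(KV_T(2s))^2\cdot2/V(s)$. This is at most $4K^2B_T$, because $V_T(2s)\le\min(B_T,2V(s))$. Now sum over $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
Let $r\ge2$ be an integer, to be chosen at the end, and let $\gamma$ be a bridge of width at least $h\ge r$. We encode $\gamma$ in three steps.

\emph{Step 1: large drawdowns.} Among the splittings of $\gamma$ whose legs all have width at least $r$, choose one with the largest number of legs. Each leg then has drawdown less than $r$. Otherwise Lemma~\ref{lem:descent} would split it into three legs of width greater than $r$.

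\emph{Step 2: wide factors.} Let $\pi$ be a factor of a leg, of width $w>4r$. Since $\pi$ has no cut, Lemma~\ref{lem:descent} applies to it with $g=\lfloor w/2\rfloor$. We have $v-u<r$ by Step 1, so $u\ge r$ and $w-v+1\ge r$.

Of the three resulting legs, only the first has vertices to the left of column $u$. A cut of that leg between two of the columns $1,\dots,u$ would thus be a cut of $\pi$. Hence the first leg is $\pi'\circ\beta_1$, with $\pi'$ irreducible, $w(\pi')\ge u$ and $w(\beta_1)\le v-u$. In the same way the third leg is $\beta_3\circ\pi''$, with $\pi''$ irreducible, $w(\pi'')\ge w-v+1$ and $w(\beta_3)\le v-u$. The middle leg has width $v-u+1\le r$.

So $\pi$ is encoded by two irreducible bridges of width at least $r$, separated by an $r$-zigzag, and $w\le w(\pi')+w(\pi'')+r$. Both $\pi'$ and $\pi''$ are shorter than $\pi$ and have drawdown less than $r$, so we may repeat the operation on them. In the end every factor of width at least $r$ is encoded by some number $q\ge1$ of irreducible bridges with widths in $[r,4r]$, separated by $r$-zigzags. Its width is at most $5rq$.

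\emph{Step 3: marks.} Mark all the irreducible bridges just obtained; they have $m_r=1$. In each leg, the factors of width less than $r$ form maximal runs. Divide each run, from left to right, into groups of total width in $[r,2r)$, leaving a remainder of width less than $r$. Mark one factor in each group, using \eqref{eq:mark}.

Every leg receives at least one mark. A leg with $q$ marks has at most $q+1$ runs, so its width is at most $5rq+r(q+1)\le7rq$. The widths of the legs add up to at least $h$. Hence the total number of marks is at least $h/(7r)$.

The part of $\gamma$ between two consecutive marks is of one of three types. It is an $r$-zigzag if the marks come from the same factor, a bridge if they come from different factors of one leg, and a fold if they lie in different legs. The total $T$-weight of these three kinds of links is at most
\[
M=B_T\big(1+K+4K^2(1+\log_2r)\big).
\]
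The parts before the first mark and after the last mark are bridges. Together with the marks, the links and their types, they determine $\gamma$ and its marking. By \eqref{eq:BD}, the sum over one marked bridge contributes
\[
E\big[m_r\e^{-\ell/T}\big]\le\psi:=\frac{D_T}{rB_T}.
\]

Take $r=\lceil(\log2T)^{C_0}D_T\rceil$. Since $1/5\le D_T\le T$, a large enough constant $C_0$ ensures that $r\ge2$ and $\psi M\le1/2$ for all $T\ge2$. Then
\[
\sum_{h'\ge h}b_T(h')\le B_T^2\sum_{k\ge h/(7r)}\psi^kM^{k-1}\le2B_T\,2^{-h/(7r)}.
\]
Insert this in the first inequality of \eqref{eq:tail} and let $h\to\infty$. We obtain $\xi(T)\le7r/\log2\lesssim D_T$.
\end{proof}

The theorem now follows by combining the last three propositions.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply \eqref{eq:tail} in both coordinate directions and use Proposition~\ref{prop:chi}. There is $L(T)$ with $1\le L(T)\lesssim1$ such that, for all $h\ge0$,
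\begin{equation}\label{eq:diam}
\sum_{\omega:\,\diam\omega\ge2h}z_T^{|\omega|}\le\exp\big(L(T)-h/\xi(T)\big).
\end{equation}
We have $\chi_T\ge1$, and $c_nz_T^n\ge1/\e$ for $n\le T$. Integrating the tail bound therefore gives
\begin{equation}\label{eq:upper}
\xi_p(T)\lesssim\xi(T),\qquad \max_{n\le T}R(n)\le\max_{n\le T}\big(\EE_n[\diam^2]\big)^{1/2}\lesssim\xi(T).
\end{equation}

Propositions~\ref{prop:wide} and~\ref{prop:insert} give $\xi(T)\lesssim D_T\lesssim\xi_1(T)$. This proves $\xi\approx\xi_p$ for $p\ge1$, and also
\begin{equation}\label{eq:Dxi}
D_T\approx\xi(T).
\end{equation}
For $p<1$, H\"older's inequality gives $\xi_1^{2-p}\le\xi_p^p\,\xi_2^{2-2p}$, so again $\xi\lesssim\xi_p$.

It remains to bound $\max_{n\le T}R(n)$ from below, and we may assume that $T$ is large. Let $T'=T/(\log2T)^{C_1}$. If the constant $C_1$ is large enough, Proposition~\ref{prop:chi} gives
\[
\sum_{n>T}n^2c_nz_{T'}^n\le\chi_{2T'}\max_{n>T}n^2\e^{-n/(2T')}\le\chi_T\,T^2\e^{-T/(2T')}\le1.
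\]
Hence $\xi_2(T')^2\le1+\max_{n\le T}R(n)^2\le2\max_{n\le T}R(n)^2$. Finally, \eqref{eq:mass} gives $\xi(T)\le(T/T')\xi(T')\lesssim\xi_2(T')$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section we assume that $\nu$ exists. By Theorem~\ref{th:main} and \eqref{eq:Dxi},
\begin{equation}\label{eq:nu}
\xi(T)=T^{\nu+o(1)},\qquad D_T=T^{\nu+o(1)}.
\end{equation}
An $n$-step walk has diameter at least $\sqrt{n+1}-1$, so \eqref{eq:upper} and \eqref{eq:mass} show that $1/2\le\nu\le1$.

\subsection{The pulled walk}

\begin{proof}[Proof of Corollary~\ref{cor:pincus}]
Consider the series
\[
\sum_nc_nz_T^n\,\EE_n\big[\e^{fX_1}\big]=\sum_xG_T(x)\e^{fx_1}.
\]
If $f<1/\xi(T)$, it converges by \eqref{eq:tail}, and the root test gives $\lambda(f)\le1/T$. If $f>1/\xi(T)$, it diverges by the definition of $\xi$, and so $\lambda(f)\ge1/T$. Taking $T=f^{-1/\nu\pm\varepsilon}$ in \eqref{eq:nu}, we find $\lambda(f)=f^{1/\nu+o(1)}$. Since $\lambda$ is convex and nonnegative with $\lambda(0)=0$, its one-sided derivatives at $f$ lie between $\lambda(f)/f$ and $\lambda(2f)/f$.
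\end{proof}

\subsection{The tail of the end-to-end distance}

For the lower bound on the tail we concatenate blocks of the following kind.

\begin{lemma}\label{lem:block}
Let $0<\varepsilon<1/4$. For every large enough $N$ there is an integer $k\in[N^{1-\varepsilon},N]$ such that the bridges with $k$ vertices and width at least $N^{\nu-\varepsilon}$ have critical weight at least $N^{-3}$.
\end{lemma}
\begin{proof}
The proof is given in Section~\ref{sec:proofs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fisher}]
Let $\theta=(1-\kappa)/(1-\nu)\in(0,1)$. The exponent in the statement is $1-\theta=\kappa-\nu\theta$. Fix a small $\eta>0$.

For the upper bound take $T=n^{\theta+\eta}$. By \eqref{eq:diam} and $c_n\ge\mu^n$,
\[
\PP_n(|X|\ge n^\kappa)\le\exp\Big(\frac nT+L(T)-\frac{n^\kappa}{2\xi(T)}\Big).
\]
The last term has size $n^{1-\theta-\nu\eta+o(1)}$. It dominates both $L(T)$ and $n/T=n^{1-\theta-\eta}$.

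For the lower bound take $N=n^{\theta-\eta}$ and $\varepsilon=\eta(1-\nu)/2$. Concatenate $q=\lceil2n^\kappa/N^{\nu-\varepsilon}\rceil$ blocks from Lemma~\ref{lem:block}. The result has width at least $2n^\kappa$, and for large $n$
\[
q\le n^{1-\theta+\eta},\qquad qN\le3n^{\kappa+(\theta-\eta)(1-\nu+\varepsilon)}\le 3n^{1-\varepsilon}\le n.
\]
We complete it to exactly $n+1$ vertices as follows. As long as the number $N'$ of missing vertices is large enough for Lemma~\ref{lem:block}, append a block given by that lemma for $N'$. Each such block supplies at least a fraction $n^{-\varepsilon}$ of the missing vertices, so at most $Cn^\varepsilon\log n$ blocks are used. A bounded number of vertices is then missing, and we append them in a straight line.

The lengths of all blocks are prescribed, so different choices give different walks. These walks have $n$ steps and satisfy $|X|\ge n^\kappa$. Their number is at least
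\[
\mu^n\exp\big(-C(q+n^\varepsilon\log n)\log n\big).
\]
Proposition~\ref{prop:chi} gives $c_n\le\e\chi_n\mu^n=\mu^n\exp(n^{o(1)})$. Hence $\PP_n(|X|\ge n^\kappa)\ge\exp(-n^{1-\theta+\eta+o(1)})$. Letting $\eta\downarrow0$ in both bounds completes the proof.
\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
We may assume $i<j$, since otherwise $Z'=Z$. Let $H=Z^i$ and $H'=Z^j$ have parameters $(a,c)$ and $(a',c')$. Let $x_k$ and $x_k'$ be the abscissae of $Z_k$ and $Z'_k$, and put $s=x_\ell$ and $s'=x'_\ell$. The final abscissae of $H$ and $H'$ give
\[
2x_i-s=a-c,\qquad 2x_j-s=a'-c'.
\]
Since $s'=s-2(x_j-x_i)$, we obtain $|s'-s|\le2\Delta$ from \eqref{eq:class}.

Divide $Z'$ at the times $i$ and $j$ into three paths $P$, $M$, $Q$. Let $P^*$ be the reflection of $P$ in the vertical line through $Z_i'$, and $Q^*$ the reflection of $Q$ in the vertical line through $Z_j'$. Then $PMQ^*=H$, and $P^*MQ$ is the reflection of $H'$ in the line $x=x_i$.

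\emph{The range of $Z'$.} These two descriptions show that $M$ lies in $\{2x_i-a'\le x\le a\}$. Since $Z\in\cZ$ and $\Delta\le A/8$,
\begin{align*}
2x_i-a'&=s+a-c-a'\ge a_0-A/2-2\Delta>0,\\
s'&\ge a_0+c_0-A/2-2\Delta\ge a_0+\Delta>a.
\end{align*}
So $M$ lies in $\{0<x<s'\}$. Also, $P$ lies in $\{0\le x\le x_i\}$ and $Q$ lies in $\{x_j'\le x\le s'\}$. Thus $Z'$ is a bridge provided that it is self-avoiding. In that case $(Z',i,j)$ is a square, because $P$ and $Q$ are translates of the corresponding parts of $Z$, while $(Z')^i=H'$ and $(Z')^j=H$.

\emph{Self-avoidance.} The paths $PM$ and $MQ$ are self-avoiding. Suppose that $P$ and $Q$ share a vertex $y$. Then $y\notin M$, and the definition of a square gives $x_j'<x(y)<x_i$.

For a polygonal path $\Gamma$, consider the parity of the number of times that $\Gamma$ crosses the upward vertical ray from a generic point. This parity extends to a locally constant function on the complement of $\Gamma$ and of the vertical lines through its two ends. We compute it near $y$, for $\Gamma=M$, in two ways. Let $\epsilon>0$ be small.

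First complete $PMQ^*$ to a counterclockwise simple closed curve, by an arc in $\{x\le\max(0,a-c)\}\subset\{x\le x_j'\}$. Let $\Gamma_1$ consist of $M$, $Q^*$ and this arc. The last step of $P$ goes to the right, and it is the only step of $P$ between its two columns. A point just above its midpoint is inside the curve, and the ray from that point misses $P$. So this ray crosses $\Gamma_1$ an odd number of times. Now take the part of $P$ from $y$ to that midpoint and translate it by $(\epsilon,\epsilon)$. It avoids $\Gamma_1$ and stays in the open strip $\{0<x<x_i\}$ between the ends of $\Gamma_1$. So the ray from $y+(\epsilon,\epsilon)$ also crosses $\Gamma_1$ an odd number of times. It misses $Q^*$ and the arc, which lie in $\{x\le x_j'\}$. Hence the parity for $M$ near $y$ is odd.

Next complete $P^*MQ$ to a clockwise simple closed curve, by an arc in $\{x\ge\min(2x_i,s')\}\subset\{x\ge x_i\}$. Let $\Gamma_2$ consist of this arc, $P^*$ and $M$. The first step of $Q$ goes to the right, and it is the only step of $Q$ between its two columns. A point just above its midpoint is now outside the curve, so its ray crosses $\Gamma_2$ an even number of times. The part of $Q$ from that midpoint to $y$, translated by $(-\epsilon,\epsilon)$, avoids $\Gamma_2$ and stays in $\{x_j'<x<s'\}$. So the ray from $y+(-\epsilon,\epsilon)$ crosses $\Gamma_2$ an even number of times. It misses $P^*$ and the arc, which lie in $\{x\ge x_i\}$. Hence the parity for $M$ near $y$ is even, a contradiction.
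\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Let $j$ be the time of the last visit to column $u$, and let $i$ be the time of the last visit to column $v$ before $j$. By maximality, no vertex before $j$ lies to the right of column $v$, and no vertex after $i$ lies to the left of column $u$. Since $v>1$ and $u<w$, neither $i$ nor $j$ is an endpoint.

The step leaving $\gamma_i$ goes to the left. The step entering $\gamma_i$ cannot come from column $v+1$. It cannot come from column $v-1$ either, by self-avoidance. So it is vertical. In the same way, the step leaving $\gamma_j$ goes to the right and the step entering $\gamma_j$ is vertical. Deleting these two vertical steps gives the required legs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $T=N^{1-\varepsilon/2}$ and $T'=N^{1-\varepsilon}$. By \eqref{eq:nu}, $D_T/2\ge N^{\nu-\varepsilon}$ for large $N$. By the definition of $D_T$ and \eqref{eq:BD},
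\[
\sum_{\beta:\,w(\beta)\ge D_T/2}w(\beta)\,z_T^{\ell(\beta)}\ge\frac{B_TD_T}2\ge\frac1{10}.
\]
The bridges with $\ell>N$ contribute at most $\sum_{k>N}k\e^{-k/T}=o(1)$. By \eqref{eq:mass}, those with $\ell<T'$ contribute at most
\[
\e T'\sum_{h\ge D_T/2}b_{T'}(h)\le2\e\, (T')^2\exp\Big(-\frac{D_T}{2\xi(T')}\Big).
\]
This is also $o(1)$, because $D_T/\xi(T')=N^{\nu\varepsilon/2+o(1)}$. There remain at most $N$ values of $\ell$, and for these $w\le N$. For one of them, the bridges of width at least $D_T/2$ have $T$-weight at least $1/(20N^2)\ge N^{-3}$. Their critical weight is larger still.
\end{proof}

\begin{thebibliography}{DGHM20}

\bibitem[APPP26]{APPP26}
E.~Arik\"ok, C.~Panagiotis, N.~Pischke, and T.~Powell.
Quantitative sub-ballisticity of self-avoiding walk on $\Z^d$.
arXiv:2610.40520, 2026.

\bibitem[Bea15]{Bea15}
N.~R. Beaton.
The critical pulling force for self-avoiding walks.
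{\em J. Phys. A}, 48:16FT03, 2015.

\bibitem[CC86]{CC86}
J.~T. Chayes and L.~Chayes.
Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures.
{\em Comm. Math. Phys.}, 105:221--238, 1986.

\bibitem[DGHM20]{DGHM20}
H.~Duminil-Copin, S.~Ganguly, A.~Hammond, and I.~Manolescu.
Bounding the number of self-avoiding walks: Hammersley--Welsh with polygon insertion.
{\em Ann. Probab.}, 48:1644--1692, 2020.

\bibitem[DH13]{DH13}
H.~Duminil-Copin and A.~Hammond.
Self-avoiding walk is sub-ballistic.
{\em Comm. Math. Phys.}, 324:401--423, 2013.

\bibitem[Fis66]{Fis66}
M.~E. Fisher.
Shape of a self-avoiding walk or polymer chain.
{\em J. Chem. Phys.}, 44:616--622, 1966.

\bibitem[HS92]{HS92}
T.~Hara and G.~Slade.
Self-avoiding walk in five or more dimensions. I. The critical behaviour.
{\em Comm. Math. Phys.}, 147:101--136, 1992.

\bibitem[Hut18]{Hut18}
T.~Hutchcroft.
The Hammersley--Welsh bound for self-avoiding walk revisited.
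{\em Electron. Commun. Probab.}, 23:no.~5, 2018.

\bibitem[HW62]{HW62}
J.~M. Hammersley and D.~J.~A. Welsh.
Further results on the rate of convergence to the connective constant of the hypercubical lattice.
{\em Quart. J. Math. Oxford (2)}, 13:108--110, 1962.

\bibitem[Iof98]{Iof98}
D.~Ioffe.
Ornstein--Zernike behaviour and analyticity of shapes for self-avoiding walks on $\Z^d$.
{\em Markov Process. Related Fields}, 4:323--350, 1998.

\bibitem[IV08]{IV08}
D.~Ioffe and Y.~Velenik.
Ballistic phase of self-interacting random walks.
In {\em Analysis and Stochastics of Growth Processes and Interface Models}, pages 55--79. Oxford University Press, 2008.

\bibitem[Kes63]{Kes63}
H.~Kesten.
On the number of self-avoiding walks.
{\em J. Math. Phys.}, 4:960--969, 1963.

\bibitem[Kes87]{Kes87}
H.~Kesten.
Scaling relations for 2D-percolation.
{\em Comm. Math. Phys.}, 109:109--156, 1987.

\bibitem[LS26]{LS26}
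Y.~Liu and G.~Slade.
Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation.
arXiv:2605.15545, 2026.

\bibitem[Lu26]{Lu26}
Z.~Lu.
A power improvement of the Hammersley--Welsh bound for square-lattice self-avoiding walks.
Revised as: Counting and displacement of square-lattice self-avoiding walks.
arXiv:2612.12470, 2026.

\bibitem[Mad14]{Mad14}
N.~Madras.
A lower bound for the end-to-end distance of the self-avoiding walk.
{\em Canad. Math. Bull.}, 57:113--118, 2014.

\bibitem[MS93]{MS93}
N.~Madras and G.~Slade.
{\em The Self-Avoiding Walk}.
Birkh\"auser, Boston, 1993.

\bibitem[Ope26]{Ope26}
OpenAI.
Renewal and changes of law for critical honeycomb walks.
Preprint, github.com/openai/math, 2026.

\bibitem[Pin76]{Pin76}
P.~Pincus.
Excluded volume effects and stretched polymer chains.
{\em Macromolecules}, 9:386--388, 1976.

\end{thebibliography}

\end{document}
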